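\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Multiscale Bernstein--von Mises theorems for log-density priors\\ at every level of smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castillo and Nickl [\emph{Ann. Statist.} \textbf{42} (2014) 1941--1969] proved a Bernstein--von Mises theorem in multiscale spaces for truncated wavelet series priors on a log-density of H\"older regularity $\alpha>1$. We prove it for every $\alpha>0$, and without truncation. For Gaussian, Laplace and other exponential-power series priors our smoothness condition is also necessary: the phenomenon occurs if and only if the true log-density is as regular as a draw from the prior. The theorem further covers adaptive priors that depend neither on $\alpha$ nor on the sample size. The main tool is a contraction theorem in the supremum norm under coordinatewise conditions on the prior. It gives the exact minimax rate for all $\alpha>0$, and removes the logarithmic loss in the known rate for spike-and-slab log-density priors when $\alpha\le1/2$.

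\medskip\noindent
\emph{MSC subject classifications.} Primary 62G20; secondary 62G07, 62G15.\\
\emph{Key words and phrases.} Bernstein--von Mises theorem, density estimation, multiscale spaces, supremum norm, adaptation.
\end{abstract}

\section{Introduction}

In a regular parametric model the posterior distribution is asymptotically normal, it is centred at an efficient estimator, and the prior leaves no trace in the limit \cite[Chapter 10]{vdV}. This Bernstein--von Mises (BvM) theorem is what allows credible sets to be read as confidence sets. For an infinite-dimensional parameter the answer depends on the topology. The theorem can fail in $\ell_2$ for conjugate Gaussian priors \cite{F99}, while it holds for the distribution function under a Dirichlet process prior \cite{Lo}. Castillo and Nickl \cite{CN13,CN14} found spaces in which it holds for non-conjugate priors. In the multiscale spaces $\cM_0(w)$ of \cite{CN14} it implies a Donsker theorem for the posterior and the frequentist validity of credible bands.

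For a sample from a density $f_0$ on $[0,1]$, Theorem 3 of \cite{CN14} treats priors $f=e^T/\int e^T$, where $T$ is a wavelet series with independent coefficients. It has three restrictions. The function $\log f_0$ must be H\"older of order $\alpha>1$. The series must be cut at a level that depends on $n$ and $\alpha$. Gaussian coefficients must have variances corresponding to a regularity $r<\alpha-1/4$. The same restrictions appear in the supremum norm bounds of Castillo \cite{C14} on which the proof rests, and the recent account \cite[Theorem 6.7]{C24} also assumes $\alpha>1$ and a cut-off. Priors without a cut-off are named in \cite{CN14} as a subject for further work.

Low regularity and adaptation have since been reached by using conjugacy or independence under the posterior. We refer to \cite{C17,CM21} for P\'olya trees, where $\alpha\le 1$, and to \cite{R17,AC24} for the white noise model. For log-density priors the closest work is that of Naulet \cite{N22}. He shows that a spike-and-slab prior with very light tails contracts in the supremum norm at the minimax rate if $\alpha>1/2$, and at that rate times $\log n$ if $\alpha\le1/2$. Multiscale BvM theorems for hazard rates are proved in \cite{CvdP}. More recently, Rosa \cite{Rosa} has obtained BvM theorems for individual functionals in histogram models by Stein's method, and Dolera, Favaro and Giordano \cite{DFG} have obtained contraction rates in Sobolev norms for Gaussian log-density priors.

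In this paper we remove all three restrictions, and show that the smoothness condition which remains cannot be weakened. Here is the simplest case. The notation and the precise form of the BvM property are given in Sections \ref{sec:frame} and \ref{sec:bayes}.

\begin{proposition}\label{prop:intro}
Let $\alpha>0$, and let $\Pi$ be the law of $f=e^T/\int_0^1e^T$, where
\[
T=\sum_{l\ge1}\frac{2^{-l(\alpha+1/2)}}{\sqrt l}\sum_{\la\in\La_l}\zeta_\la\psi_\la,\qquad \zeta_\la\ \text{i.i.d. } N(0,1).
\]
Let $f_0$ be bounded away from zero and infinity. The BvM phenomenon holds in $\cM_0(w)$ for all admissible $w$, with an efficient centring, if and only if $\log f_0\in C^\alpha$. In that case the posterior contracts in the supremum norm at the minimax rate $(\log n/n)^{\alpha/(2\alpha+1)}$.
\end{proposition}

This is a special case of Theorem \ref{thm:iff}. The direct part follows from two general results, Theorems \ref{thm:sup} and \ref{thm:bvm}, which also apply to adaptive priors.

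Let us explain the difficulty. A local analysis of the likelihood requires $\log(f/f_0)$ to be uniformly small. One usually deduces this from a Hellinger rate, at the cost of a factor $2^{J/2}$, where $2^J\approx n^{1/(2\alpha+1)}$ is the effective dimension. The resulting bound $n^{(1/2-\alpha)/(2\alpha+1)}$ is useless for $\alpha\le1/2$. We do not use a preliminary rate. Following Hoffmann, Rousseau and Schmidt-Hieber \cite{HRS} and Naulet \cite{N22}, we partition the parameter space according to the set of coefficients that are far from the truth. We then compare each cell with the configuration in which these coefficients are reset. The new ingredient is a duality inequality (Lemma \ref{lem:dual}), which charges each wrong coefficient separately, however large the function they add up to. For the BvM theorem we combine a conditioning argument in a single coordinate with the change of variables of \cite{RR12,CR15}. Both are applied to the coefficients of $f$, so the second-order bias in the coefficients of $\log f$ does no harm.

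Section \ref{sec:frame} sets up the multiscale framework. Section \ref{sec:bayes} states the three theorems. Section \ref{sec:app} applies them to truncated priors, to adaptation, and to the posterior distribution function. The proofs of the theorems are in Section \ref{sec:proofs}.

\section{The general framework}\label{sec:frame}

We write $\ip{\cdot}{\cdot}$ for the inner product of $L^2([0,1])$, and also for the integral of a function against a measure. The constants implied by $\lesssim$ and $\asymp$ do not depend on $n$ or on wavelet indices.

\subsection{Wavelets and multiscale spaces}

Let $\{\psi_\la\}$ be the Haar basis, or a H\"older continuous, compactly supported wavelet basis of $L^2([0,1])$, either periodised or boundary corrected \cite{CDV}. The set $\La_1$ indexes the scaling functions and the wavelets of level at most $1$. For $l\ge2$ the set $\La_l$ indexes the wavelets of level $l$; finitely many of these sets may be empty. We write $|\la|=l$ if $\la\in\La_l$, and $u_\la=\ip{u}{\psi_\la}$. The span of the $\psi_\la$ with $|\la|\le j$ is $V_j$. We use the following standard properties.
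\begin{itemize}
\item[(W1)] The constants belong to $V_1$, and $\#\La_l\lesssim2^l$. For $\la\in\La_l$ we have $\|\psi_\la\|_\infty\lesssim2^{l/2}$, and $\psi_\la$ vanishes outside an interval $S_\la$ (an arc in the periodic case) of length $\lesssim2^{-l}$. Each point lies in a bounded number of the $S_\la$, $\la\in\La_l$.
\item[(W2)] There is $s_0>0$ such that, for $j<l$, a wavelet of level $j$ has oscillation $\lesssim2^{j/2}2^{-s_0(l-j)}$ on each dyadic interval of length $2^{-l}$ and on each $S_\la$, $\la\in\La_l$.
\end{itemize}
In particular,
\begin{equation}\label{eq:loc}
\|u\|_\infty\lesssim\sum_l2^{l/2}\max_{\la\in\La_l}|u_\la|,\qquad |u_\la|\lesssim2^{-|\la|/2}\|u\|_\infty .
\end{equation}
For $\gamma>0$, let $C^\gamma$ be the space of sums of wavelet series with $\sup_\la2^{|\la|(\gamma+1/2)}|u_\la|<\infty$. It is the H\"older--Zygmund space when the wavelets are regular enough.

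As in \cite{CN14}, a sequence $w_l\ge1$ is \emph{admissible} if $w_l/\sqrt l\uparrow\infty$. We put
\[
\|x\|_{\cM(w)}=\sup_\la\frac{|x_\la|}{w_{|\la|}},
\]
and $\cM_0(w)$ is the separable Banach space of sequences with $x_\la/w_{|\la|}\to0$ as $|\la|\to\infty$. Functions are identified with their coefficient sequences. A centred Gaussian sequence with bounded variances is a tight random element of $\cM_0(w)$, by the argument of \cite[Propositions 2 and 3]{CN14}. The bounded-Lipschitz distance between laws on a metric space $S$ is denoted by $\beta_S$.

\subsection{The sampling model}

We observe $X=(X_1,\dots,X_n)$, i.i.d. from a law $P_0$ whose density $f_0$ is bounded away from zero and infinity. Expectation under this model is $E_0$, and $P_n$ is the empirical measure. Put $g_0=\log f_0$ and $\theta_{0\la}=\ip{g_0}{\psi_\la}$. If $g_0\in C^\gamma$, then (W1) and (W2) bound the oscillation of $g_0$ on $S_\la$, $|\la|=l$, by a multiple of $\sum_{j<l}2^{-j\gamma-s_0(l-j)}+2^{-l\gamma}$. Hence, for $0<s<\min(\gamma,s_0)$,
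\begin{equation}\label{eq:osc}
\sup_{x,y\in S_\la}|f_0(x)-f_0(y)|\lesssim2^{-s|\la|},\qquad |\ip{f_0}{\psi_\la}|\lesssim2^{-|\la|(1/2+s)} .
\end{equation}

Throughout, $L=L_n$ is the largest integer with $2^L\le n/(\log n)^4$, and
\[
\rho=\rho_n=\sqrt{(\log n)/n}.
\]
Note that $L$ involves no smoothness parameter. Let $P_n(j)=\sum_{|\la|\le j}\ip{P_n}{\psi_\la}\psi_\la$. Let $\mathbb G_{P_0}$ be the centred Gaussian sequence with covariance $\operatorname{Cov}_{P_0}(\psi_\la,\psi_{\la'})$. Under \eqref{eq:osc}, Theorem 1 of \cite{CN14} shows that $P_n(L)$ is efficient, in the sense that
\begin{equation}\label{eq:clt}
\sqrt n\,(P_n(L)-f_0)\to^d\mathbb G_{P_0}\quad\text{in }\cM_0(w)\text{ for all admissible }w.
\end{equation}
(The proof there uses only the boundedness of $f_0$ and the decay of its coefficients.)

By Bernstein's inequality there is $B_0$ such that, for $\la\in\La_l$ and $t>0$,
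\begin{equation}\label{eq:bern}
|\ip{P_n-P_0}{\psi_\la}|\le B_0\big(\sqrt{t/n}+2^{l/2}t/n\big)
\end{equation}
with probability at least $1-2e^{-t}$. Let $\mathcal E_{n,j}$ be the event that \eqref{eq:bern} holds with $t=2l$ for all $\la$ of level $l\ge j$. Let $\mathcal E_n$ be the event that it holds with $t=2\max(l,\log n)$ for all $\la$. Their complements have probabilities $\lesssim2^{-j}$ and $\lesssim1/n$, respectively. For large $n$ and $l>L$ we have $\log n\le l$ and $n\le2^ll^4$. So on $\mathcal E_n$, for a constant $B$,
\begin{equation}\label{eq:noise}
|\ip{P_n-P_0}{\psi_\la}|\le b_l:=\begin{cases}B\rho,&l\le L,\\ B\,2^{l/2}l^{5/2}/n,&l>L.\end{cases}
\end{equation}

\section{The nonparametric Bayes approach}\label{sec:bayes}

We consider priors $\Pi$ given by
\begin{equation}\label{eq:prior}
f=\frac{e^T}{\int_0^1e^T},\qquad T=\sum_\la\theta_\la\psi_\la,\qquad\theta_\la\sim\pi_\la\ \text{independently}.
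\end{equation}
The laws $\pi_\la$ may depend on $n$. A truncated prior has $\pi_\la=\delta_0$ at high levels. The posterior is denoted by $\Pi(\cdot\,|X)$.

\begin{definition}[{\cite[Definition 2]{CN14}}]
The prior satisfies the \emph{weak BvM phenomenon in $\cM_0(w)$ with centring $T_n$} if, for $f\sim\Pi(\cdot\,|X)$,
\[
\beta_{\cM_0(w)}\big(\mathcal L(\sqrt n(f-T_n)\,|X),\,\mathcal L(\mathbb G_{P_0})\big)\to0\quad\text{in probability}.
\]
\end{definition}

\subsection{Contraction in the supremum norm}

The first condition asks for some prior mass near each true coefficient up to a level $J$. Beyond $J$ it asks that the truth and the prior both be small. Put
\[
A_l=0\quad(l\le L),\qquad A_l=2^{l/2}l^4\quad(l>L).
\]

\begin{condition}\label{c1}
There are constants $0<c<1/2$, $C\ge1$ and integers $J=J_n$ with $n^c\le2^J\le n^{1-c}$ such that the following holds for large $n$, with
\[
\eps_n=2^{J/2}\rho,\qquad\tau_l=\rho\,2^{-(l-J)(1/2+c)} .
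\]
\begin{itemize}
\item[(P1)] If $|\la|\le J$, then $\pi_\la([\theta_{0\la}-C\rho,\theta_{0\la}+C\rho])\ge n^{-C}$.
\item[(P2)] If $|\la|=l>J$, then $|\theta_{0\la}|\le C\tau_l$ and $\int_{|x|>C\tau_l}e^{A_l|x|}\,\pi_\la(dx)\le C\,2^{-l(1+c)}$.
\end{itemize}
\end{condition}

By (P2) and the Borel--Cantelli lemma, almost surely $|\theta_\la|\le C\tau_{|\la|}$ for all but finitely many $\la$. Thus the series $T$ converges uniformly.

\begin{theorem}\label{thm:sup}
Suppose that $\log f_0\in C^\gamma$ for some $\gamma>0$ and that Condition \ref{c1} holds. Then there is a constant $M$ such that
\[
E_0\,\Pi\big(\|\log f-\log f_0\|_\infty>M\eps_n\,\big|X\big)\to0 .
\]
Consequently the same holds for $\|f-f_0\|_\infty$, with a larger $M$.
\end{theorem}

The exponent $\gamma$ affects only the constants. The rate is set by $J$. When $2^J\asymp(n/\log n)^{1/(2\alpha+1)}$ it is the minimax rate over $\alpha$-H\"older balls,
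\[
\eps^*_{n,\alpha}=(\log n/n)^{\alpha/(2\alpha+1)} .
\]

\subsection{Bernstein--von Mises theorems in $\cM_0(w)$}

For a Gaussian limit the prior must also be reasonably flat near the truth. Deviations from flatness by a factor $e^{Cl}$ at level $l$ are allowed.

\begin{condition}\label{c2}
With $c,C,J$ as in Condition \ref{c1}, put $r_l=2^{-l/2}\eps_nJ/l^2$. For large $n$:
\begin{itemize}
\item[(P3)] If $|\la|=l\le J$, then $\pi_\la(dx)\ge e^{-Cl}dx$ on $[\theta_{0\la}-r_l,\theta_{0\la}+r_l]$. If also $l\le c\log n$, then $\pi_\la$ has a density bounded by $e^{Cl}$.
\item[(P4)] For each fixed $\la$, the law $\pi_\la$ is eventually independent of $n$ and has a bounded continuous density $p_\la$ with $p_\la(\theta_{0\la})>0$.
\end{itemize}
\end{condition}

Since $r_l\ge\rho/l$, (P3) implies (P1) with a larger $C$.

\begin{theorem}\label{thm:bvm}
Suppose that $\log f_0\in C^\gamma$ for some $\gamma>0$ and that Conditions \ref{c1} and \ref{c2} hold. Then, for every admissible $w$, the prior satisfies the weak BvM phenomenon in $\cM_0(w)$ with centring $P_n(L)$.
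\end{theorem}

\begin{remark}[Other centrings]\label{rem:cent}
Let $j_n\to\infty$, $j_n\le L$, and suppose $\sqrt n\sup_{|\la|>j_n}|\ip{f_0}{\psi_\la}|/w_{|\la|}\to0$. On $\mathcal E_{n,j_n}$ we then have $\sqrt n\|P_n(L)-P_n(j_n)\|_{\cM(w)}\to0$. So $P_n(j_n)$ may be used as the centring. This covers the centrings of \cite[Theorem 3]{CN14}.
\end{remark}

\begin{remark}[Higher dimension]
The proofs of Theorems \ref{thm:sup} and \ref{thm:bvm} use the sets $S_\la$ only through their measure, their bounded overlap and (W2). They therefore apply on $[0,1]^d$, with a tensor-product wavelet of resolution $j$ placed in $\La_{dj}$.
\end{remark}

\subsection{A necessary and sufficient condition}

Fix $p\ge1$, $\alpha>0$, $\sigma>0$ and $\kappa\in\mathbb R$. Consider the prior \eqref{eq:prior}, without cut-off, given by
\begin{equation}\label{eq:pexp}
\theta_\la=\sigma_{|\la|}\zeta_\la,\qquad\sigma_l=\sigma\,2^{-l(\alpha+1/2)}l^{-\kappa},\qquad\zeta_\la\ \text{i.i.d. with density}\propto e^{-|x|^p}.
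\end{equation}
The cases $p=1$ and $p=2$ are the Laplace and Gaussian series priors. The largest coefficient at level $l$ of a prior draw has the order of
\[
a_l=l^{1/p}\sigma_l .
\]

\begin{theorem}\label{thm:iff}
Let $\Pi$ be given by \eqref{eq:pexp}, and let $f_0$ be any density bounded away from zero and infinity. The following are equivalent.
\begin{itemize}
\item[(i)] $\max_{\la\in\La_l}|\ip{\log f_0}{\psi_\la}|=O(a_l)$ as $l\to\infty$.
\item[(ii)] For every admissible $w$, the weak BvM phenomenon holds in $\cM_0(w)$ with some centring $T_n$ such that $\|T_n-f_0\|_{\cM(w)}=O_P(n^{-1/2})$.
\item[(iii)] For every admissible $w$ and every $M_n\to\infty$, $E_0\Pi(\|f-f_0\|_{\cM(w)}>M_n/\sqrt n\,|X)\to0$.
\end{itemize}
If they hold, one may take $T_n=P_n(L)$, and the conclusion of Theorem \ref{thm:sup} holds with $J$ defined by $a_J\asymp\rho$. If $\kappa=1/p$, then (i) says that $\log f_0\in C^\alpha$, and $\eps_n\asymp\eps_{n,\alpha}^*$.
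\end{theorem}

For the usual choice $\kappa=0$, condition (i) is slightly weaker than $\log f_0\in C^\alpha$. The normalisation $\kappa=1/p$ was used in the white noise model in \cite{GN11,C14}.

\begin{remark}[What is not covered]
The exponential moment in (P2) concerns only levels with $2^l>n/(\log n)^4$. It holds for the priors \eqref{eq:pexp}, but not for tails heavier than exponential. Such tails are allowed if the series is cut at $L$ or earlier. We have not been able to remove this last truncation. We also say nothing about the Dirichlet histograms of \cite{CN14}, or about mixture priors.
\end{remark}

\section{Some applications}\label{sec:app}

\subsection{Truncated series priors}

The following corollary contains the log-density part of \cite[Theorem 3]{CN14}. It extends that result from $\alpha>1$ to $\alpha>0$, needs no tail condition, and admits Gaussian priors of matching regularity.

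\begin{corollary}\label{cor:trunc}
Let $\alpha>0$, $\log f_0\in C^\alpha$, and $(n/\log n)^{1/(2\alpha+1)}\lesssim2^J\lesssim n^{1/(2\alpha+1)}$. Let $\theta_\la=\sigma_\la\zeta_\la$ for $|\la|\le J$ and $\theta_\la=0$ otherwise. Suppose the $\zeta_\la$ are i.i.d. with a bounded, continuous, positive density $\varphi$, and the fixed scales satisfy $2^{-|\la|(\alpha+1/2)}\lesssim\sigma_\la\lesssim1$. Then the conclusions of Theorems \ref{thm:sup} and \ref{thm:bvm} hold.
\end{corollary}

\begin{proof}
Take $c\le\alpha$ small. Since $2^{-J(\alpha+1/2)}\lesssim\rho$, (P2) holds. Since $\eps_n\lesssim\sqrt J\,2^{-J\alpha}$, for $l\le J$ we have
\[
2^{l(\alpha+1/2)}r_l\lesssim2^{-(J-l)\alpha}J^{3/2}/l^2\lesssim1 .
\]
On the interval in (P3) the argument of $\varphi$ therefore stays in a fixed compact set. This gives (P3), and (P4) is clear.
\end{proof}

\subsection{Adaptation to unknown smoothness}

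Fix $S>0$, and write $\operatorname{Lap}(b)$ for the Laplace law of scale $b$. We consider three priors, where $l=|\la|$.
\begin{itemize}
\item[(a)] $\pi_\la=(1-4^{-l})\operatorname{Lap}(2^{-l(S+1/2)})+4^{-l}\operatorname{Lap}(2^{-l/2}l^{-5})$ for all $l$.
\item[(b)] $\pi_\la$ is Cauchy with scale $2^{-l(S+3/2)}$ for $l\le L$, and $\pi_\la=\delta_0$ for $l>L$.
\item[(c)] $\pi_\la=(1-\omega_l)\delta_0+\omega_l\,\mathcal L(2^{-l(\gamma_0+1/2)}\zeta)$ for $l\le\log_2n$, and $\pi_\la=\delta_0$ otherwise. Here $\gamma_0>0$, and $e^{-bl}\lesssim\omega_l\lesssim2^{-l(1+\mu)}$ for some $b,\mu>0$. The variable $\zeta$ has a density bounded below on compact sets, and $Ee^{t|\zeta|}<\infty$ for some $t>0$.
\end{itemize}
Prior (a) is a continuous spike-and-slab prior in the sense of \cite{Ro18}, and does not depend on $n$. Prior (b) follows the idea of \cite{AC24} of combining heavy tails with rapidly decreasing scales. The class (c) contains the priors of \cite{N22}.

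\begin{corollary}\label{cor:adapt}
Let $\log f_0\in C^\alpha$.
\begin{itemize}
\item[(1)] For (a) and (b), whatever the value of $\alpha>0$, the weak BvM phenomenon holds in $\cM_0(w)$ for every admissible $w$, with centring $P_n(L)$. If $\alpha<S$, the posterior contracts in the supremum norm at rate $\eps^*_{n,\alpha}$.
\item[(2)] For (c), the posterior contracts in the supremum norm at rate $\eps_{n,\alpha}^*$ for every $\alpha\ge\gamma_0$.
\end{itemize}
\end{corollary}

For $\alpha\le1/2$, part (2) improves on the rate $\eps^*_{n,\alpha}\log n$ of \cite{N22}.

\begin{proof}
In (1) we may assume $\alpha<S$, by lowering $\alpha$. Take $2^J\asymp(n/\log n)^{1/(2\alpha+1)}$ and $c$ small. Then $\tau_l\gtrsim2^{-l(\alpha+1/2)}$ for $l>J$, and $r_l\lesssim2^{-l(\alpha+1/2)}$ for $l\le J$.

For $|x|\lesssim2^{-l(\alpha+1/2)}$ the prior density is $\gtrsim4^{-l}$ in (a) and $\gtrsim2^{-l(S+3/2)}$ in (b). Both densities are $\lesssim2^{l(S+3/2)}$ everywhere. So Condition \ref{c2} holds. In (a), $A_l$ times either scale tends to zero. The integral in (P2) is therefore $\lesssim\exp(-c'2^{l(S-\alpha)})+4^{-l}$ for some $c'>0$. In (b) it is $\lesssim2^{-l(1+S-\alpha)}$ for $l\le L$, and zero for $l>L$.

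In (c), the slab density is bounded below within distance $2^{-l(\gamma_0+1/2)}$ of $\theta_{0\la}$. With the lower bound on $\omega_l$ this gives (P1). The integral in (P2) is $\lesssim\omega_l$, because $A_l2^{-l(\gamma_0+1/2)}\to0$.
\end{proof}

\subsection{Donsker's theorem and credible sets}

Let $F(t)=\int_0^tf$ for $f\sim\Pi(\cdot\,|X)$. Let $F_n$ be the empirical distribution function and $G_{P_0}$ the $P_0$-Brownian bridge. Weak convergence in $L^\infty$ is understood as in \cite[Corollary 1]{CN14}.

\begin{corollary}\label{cor:donsker}
Under the assumptions of Theorem \ref{thm:bvm},
\[
\beta_{L^\infty([0,1])}\big(\mathcal L(\sqrt n(F-F_n)\,|X),\,\mathcal L(G_{P_0})\big)\to0\quad\text{in probability}.
\]
\end{corollary}

\begin{proof}
Theorem 4 of \cite{CN14} states that the weak BvM phenomenon, with $\sum_lw_l2^{-l/2}<\infty$ and a centring $T_n\in L^2$, implies this limit with $F_n$ replaced by the primitive $\mathbb T_n$ of $T_n$. Take $w_l=l$ and $T_n=P_n(L)$. Then $\mathbb T_n(t)-F_n(t)=\ip{P_n}{k_t-1_{[0,t]}}$, where $k_t$ is the projection of $1_{[0,t]}$ on $V_L$. The projection kernel is local and reproduces constants. So $k_t-1_{[0,t]}$ is uniformly bounded, and vanishes except within distance $O(2^{-L})$ of $\{0,t,1\}$. By Bernstein's inequality, the largest $P_n$-mass of a dyadic interval of length $2^{-L}$ is $O_P(2^{-L})$. Hence $\|\mathbb T_n-F_n\|_\infty=O_P(2^{-L})=o_P(n^{-1/2})$.
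\end{proof}

Similarly, \cite[Theorem 5]{CN14} states that, under the weak BvM phenomenon with an efficient centring $T_n$, the $\cM(w)$-ball around $T_n$ with posterior mass $q\in(0,1)$ contains $f_0$ with probability tending to $q$. This conclusion now holds in the setting of Theorem \ref{thm:bvm}. In particular it holds for the single prior (a) at every positive H\"older continuous density.

\section{Proofs}\label{sec:proofs}

In Sections \ref{ss:prelim}--\ref{ss:bvm} the assumptions of Theorem \ref{thm:sup} are in force and $n$ is large. We fix $s\in(0,c/4)$ for which \eqref{eq:osc} holds. We shall often use that $\eps_n\le n^{-c/2}\sqrt{\log n}$, and that $\log n\le l/c$ for $l>J$.

\subsection{A comparison lemma}\label{ss:prelim}

We first remove the normalising constant by the classical Poisson transform (see, e.g., \cite{BC15}). Let $\xi$ be distributed according to Lebesgue measure on $\mathbb R$, independently of $T$, and put
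\[
g=T+\xi,\qquad u=g-g_0,\qquad Z=\int_0^1e^g,\qquad f=e^g/Z .
\]
Let $\nu$ be the $\sigma$-finite law of the coefficients of $u$. It is the product of a measure $\nu_1$ on the block $(u_\la)_{\la\in\La_1}$ and of the laws $\nu_\la$ of $u_\la=\theta_\la-\theta_{0\la}$, $|\la|\ge2$. For fixed $T$, the number $\ip u1$ is a translate of $\xi$. Also $|\ip u1|\le\sum_{\La_1}|u_\la|$. Therefore
\begin{equation}\label{eq:nu1}
\int\exp\Big(-\sum_{\la\in\La_1}|u_\la|\Big)\,d\nu_1\le2 .
\end{equation}
With $\Psi(x)=e^x-1-x\ge0$, define
\[
\ell(u)=n\ip{P_n}{u}-n\int f_0(e^u-1)=n\ip{P_n-P_0}{u}-n\int f_0\Psi(u),
\]
and let $Q$ be the probability measure proportional to $e^{\ell(u)}\nu(du)$. We have $e^{\ell(u)}\propto Z^ne^{-nZ}\prod_if(X_i)$, and $d\xi=dZ/Z$ for fixed $T$. Hence \emph{under $Q$ the density $f$ has law $\Pi(\cdot\,|X)$}. For every fixed bounded $v$, the inequality $y\le e^{y-1}$ gives
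\begin{equation}\label{eq:lr}
E_0e^{\ell(v)}=\Big(\int f_0e^v\Big)^n\exp\Big(n-n\int f_0e^v\Big)\le1 .
\end{equation}

For $l\le L$ put $h_l=2^{-l/2}/L$ and $H_l(x)=|x|\min(|x|,h_l)$. The next inequality holds regardless of the size of $v$.

\begin{lemma}\label{lem:dual}
There is $c_1>0$ such that, for every bounded function $v$,
\[
\int f_0\Psi(v)\ge c_1\sum_{|\la|\le L}H_{|\la|}(v_\la).
\]
\end{lemma}

\begin{proof}
For $y>-1$ and all real $x$, we have $xy-\Psi(x)\le(1+y)\log(1+y)-y\le y^2$. Let
\[
\bar v=t\sum_{|\la|\le L}\operatorname{sign}(v_\la)\min(|v_\la|,h_{|\la|})\,\psi_\la .
\]
By \eqref{eq:loc}, $\|\bar v\|_\infty\le1/2$ for a small constant $t\in(0,1/2]$. Hence
\[
\int\Psi(v)\ge\ip v{\bar v}-\|\bar v\|_2^2\ge(t-t^2)\sum_{|\la|\le L}H_{|\la|}(v_\la).
\]
Finally, $f_0$ is bounded below.
\end{proof}

\begin{lemma}\label{lem:orth}
There is $C_1$ with the following property. Let $M>0$ and $\delta=M\eps_n$. For $n\ge n_0(M)$, if $\|z\|_\infty\le\delta$ and $z_\la=0$ for some $\la\in\La_l$, then
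\[
|\ip{f_0(e^z-1)}{\psi_\la}|\le b_l':=\begin{cases}C_1\delta\,2^{-l(1/2+s)},&l\le L,\\ C_1\delta\,2^{-l/2},&l>L.\end{cases}
\]
\end{lemma}

\begin{proof}
Pick $x_\la\in S_\la$. Since $z_\la=0$,
\[
\ip{f_0(e^z-1)}{\psi_\la}=\ip{(f_0-f_0(x_\la))z}{\psi_\la}+\ip{f_0\Psi(z)}{\psi_\la}.
\]
By \eqref{eq:osc} this is $\lesssim2^{-l/2}(\delta2^{-sl}+\delta^2)$ in absolute value. For $l\le L$ we have $\delta\le n^{-s}\le2^{-sl}$.
\end{proof}

Given a finite set $I$ of indices, write $u=z+v$, where $v=\sum_{\la\in I}u_\la\psi_\la$. We consider only sets $I$ that contain $\La_1$ or are disjoint from it. Then $\nu=\nu_{I^c}\otimes\nu_I$. The following lemma bounds posterior probabilities by prior integrals that factorise over $I$.

\begin{lemma}\label{lem:reset}
There are an integer $m\ge0$ and constants $C_2,c_2>0$ with the following property. Let $M>0$, and put $J'=J+m$, $\delta=M\eps_n$, $t_l=\rho+\delta\,2^{-l(1/2+s)}$ and
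\[
G_l(x)=\begin{cases}\exp\big(C_2nt_l^2-c_2nH_l(x)\big),&l\le J',\\ 2^{cl/2}e^{A_l|x|},&l>J'.\end{cases}
\]
For $n\ge n_0(M)$, every $I$, every measurable set $\mathcal Z$ on which $\|z\|_\infty\le\delta$, and every measurable $\mathcal V\subset\mathbb R^I$,
\[
E_0\big[1_{\mathcal E_n}Q(z\in\mathcal Z,\ v\in\mathcal V)\big]\le\int_{\mathcal V}\prod_{\la\in I}G_{|\la|}(v_\la)\,\nu_I(dv).
\]
\end{lemma}

\begin{proof}
We work on $\mathcal E_n$, and write $l=|\la|$ in sums over $\la$. Let
\begin{equation}\label{eq:Delta}
\Delta_z(v)=\ell(z+v)-\ell(z)=n\ip{P_n-P_0}v-n\ip{f_0(e^z-1)}v-n\int f_0e^z\Psi(v).
\end{equation}
Restricting the normalising integral of $Q$ to $z\in\mathcal Z$ gives
\begin{equation}\label{eq:ratio}
Q(z\in\mathcal Z,v\in\mathcal V)\le\sup_{z\in\mathcal Z}\frac{\int_{\mathcal V}e^{\Delta_z(v)}\nu_I(dv)}{\int e^{\Delta_z(v)}\nu_I(dv)} .
\end{equation}
We note three bounds, each uniform in $l$:
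\begin{equation}\label{eq:three}
\rho+b_l+b_l'\lesssim t_l=o(h_l)\ \ (l\le L),\qquad b_l'=o(\rho)\ \ (J<l\le L),\qquad n(b_l+b_l')\le A_l\ \ (l>L).
\end{equation}
The first uses $\rho2^{L/2}L\lesssim(\log n)^{-1/2}$ and $\delta L\to0$, and its implied constant does not depend on $M$. The second uses $b_l'\le C_1M\rho2^{-sJ}$. The third uses $n\le2^ll^4$.

\emph{Denominator.} Restrict the integral to the box where $|v_\la|\le2C\rho$ for $l\le J'$ and $|v_\la|\le2C\tau_l$ for $l>J'$. By (P1) and (P2), each coordinate with $l\le J'$ contributes a factor $\exp(-O(\log n))$ to the $\nu_I$-mass of the box. For the block $\La_1$, restrict to $|\xi|\le\rho$ to see this. Each coordinate with $l>J'$ contributes a factor at least $1/2$. On the box $\|v\|_\infty\le1$, so \eqref{eq:noise}, \eqref{eq:Delta} and Lemma \ref{lem:orth} give
\[
\Delta_z(v)\ge-n\sum_{\la\in I}\big\{(b_l+b_l')|v_\la|+e\|f_0\|_\infty v_\la^2\big\}.
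\]
The denominator is therefore at least $\exp(-\sum_{\la\in I}d_l)$, with $d_l$ as follows.
\begin{itemize}
\item For $l\le J'$, $d_l\lesssim nt_l^2$, since $\log n=n\rho^2$.
\item For $J'<l\le L$, $d_l\lesssim1+2^{-m/2}\log n$, since $\tau_l\le2^{-m/2}\rho$.
\item For $l>L$, $d_l\lesssim1+A_l\tau_l+n\tau_l^2\lesssim1$. Indeed $A_l\tau_l=l^4\eps_n2^{-c(l-J)}$ and $n\tau_l^2\le2^{J-L}\log n$ both tend to zero uniformly.
\end{itemize}
The implied constants do not depend on $m$ or $M$. We fix $m$ so large that $d_l\le cl/8$ for all $l>J'$.

\emph{Numerator.} Let $\vartheta\in(0,1)$ be a constant. Eventually $e^z\ge1-\vartheta/2$. Splitting off $(1-\vartheta)\ell(v)$ in \eqref{eq:Delta}, and using \eqref{eq:noise} and Lemma \ref{lem:orth}, we obtain
\[
\Delta_z(v)\le(1-\vartheta)\ell(v)+n\sum_{\la\in I}(\vartheta b_l+b_l')|v_\la|-\frac{\vartheta n}2\int f_0\Psi(v).
\]
If $0<t\le h_l$, then $t|x|\le t^2+H_l(x)$ for all $x$. By \eqref{eq:three} we may apply this for $l\le L$ with $t=4(\vartheta b_l+b_l')/(\vartheta c_1)$. With Lemma \ref{lem:dual} this yields
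\[
\Delta_z(v)\le(1-\vartheta)\ell(v)+\sum_{\la\in I}k_l(v_\la),\qquad
k_l(x)=\begin{cases}\dfrac{4n(\vartheta b_l+b_l')^2}{\vartheta c_1}-\dfrac{\vartheta c_1n}4H_l(x),&l\le L,\\[2mm] A_l|x|,&l>L.\end{cases}
\]
For $J'<l\le L$ we eventually have $b_l'\le\vartheta\rho$, and so $k_l\le4\vartheta(B+1)^2c_1^{-1}\log n$. We fix $\vartheta$, independently of $M$, so that this is at most $cl/8$. Since $e^{cl/4}\le2^{cl/2}$, we now have $e^{k_l+d_l}\le G_l$ for all $l$, with $c_2=\vartheta c_1/4$ and a suitable $C_2$.

By \eqref{eq:ratio}, on $\mathcal E_n$,
\[
Q(z\in\mathcal Z,v\in\mathcal V)\le\int_{\mathcal V}e^{(1-\vartheta)\ell(v)}\prod_{\la\in I}G_l(v_\la)\,\nu_I(dv).
\]
The data enter the right-hand side only through $\ell(v)$. By \eqref{eq:lr} and Jensen's inequality, $E_0e^{(1-\vartheta)\ell(v)}\le1$. Fubini's theorem completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sup}}

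Call an index $\la$ of level $l>J'$ \emph{bad} if $|\theta_\la|>C\tau_l$. Almost surely only finitely many indices are bad. Since $A_l|\theta_{0\la}|\le CA_l\tau_l\lesssim1$, (P2) gives
\begin{equation}\label{eq:q}
q_\la:=\int_{\{\la\text{ bad}\}}G_l\,d\nu_\la\lesssim2^{-l(1+c/2)},\qquad\text{so that}\quad\sum_{|\la|>J'}q_\la\to0 .
\end{equation}
By \eqref{eq:loc}, any subseries of $u$ over indices of level $l>J'$ that are not bad has supremum norm $\lesssim\sum_{l>J}2^{l/2}\tau_l$. So it is bounded by $M_0\eps_n$, for a constant $M_0$.

\emph{Step 1: fixed coordinates.} We show that there is $K_0$ such that
\begin{equation}\label{eq:step1}
E_0Q(|u_{\la_0}|>K_0\eps_n)\to0\quad\text{for every fixed }\la_0 .
\end{equation}
Split this event according to the set $I'$ of bad indices. Apply Lemma \ref{lem:reset} with $M=M_0$ and $I=\{|\la|\le J'\}\cup I'$. We have
\[
C_2n\sum_{|\la|\le J'}t_{|\la|}^2\le C_3n\eps_n^2
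\]
for a constant $C_3$. For large $n$, $|x|>K_0\eps_n$ implies $H_{|\la_0|}(x)\ge K_0^2\eps_n^2$. Moreover $c_2nH_1(x)/2\ge|x|-1$ for all $x$. Use half of the exponent $c_2n\sum H_l(v_\la)$ for the first of these bounds, and the other half for the second together with \eqref{eq:nu1}. Summing over $I'$ gives
\[
E_0\big[1_{\mathcal E_n}Q(|u_{\la_0}|>K_0\eps_n)\big]\lesssim\exp\big\{(C_3-c_2K_0^2/2)n\eps_n^2\big\}\prod_{|\la|>J'}(1+q_\la).
\]
So \eqref{eq:step1} holds with $K_0^2=4C_3/c_2$.

\emph{Step 2: all other coordinates.} Fix $K$ with $c_2K^2\ge C_2+2$. Let $l_0\ge1$ and $M$ be constants to be chosen, and define $t_l$ with this $M$. Extend the terminology by calling $\la$ bad also if $l_0<|\la|\le J'$ and $|u_\la|>Kt_{|\la|}$. Let
\[
\Gamma=\Big\{\max_{|\la|\le l_0}|u_\la|\le K_0\eps_n\Big\}.
\]
Suppose $u\in\Gamma$, and let $I$ be its set of bad indices. By \eqref{eq:loc}, the remainder $z$ satisfies
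\[
\|z\|_\infty\le C_4\,\eps_n\big(2^{l_0/2}K_0+K+M_0+KM2^{-sl_0}\big),
\]
where $C_4$ depends neither on $l_0$ nor on $M$. Choose $l_0$ with $C_4K2^{-sl_0}\le1/2$. Then choose $M$ so large that the right-hand side is at most $M\eps_n$. Lemma \ref{lem:reset} now applies with this $M$.

For $l_0<l\le J'$ we have $Kt_l\le h_l$, by \eqref{eq:three}. So $|x|>Kt_l$ implies $H_l(x)\ge K^2t_l^2$, and hence $G_l(x)\le e^{-2nt_l^2}\le n^{-2}$. Put $q_\la=n^{-2}$ at these levels. Summing over the nonempty finite sets $I$, and using \eqref{eq:q}, we get
\[
E_0\big[1_{\mathcal E_n}Q(\Gamma\cap\{\text{some index is bad}\})\big]\le\prod_{|\la|>l_0}(1+q_\la)-1\to0 .
\]
By Step 1, $E_0Q(\Gamma)\to1$. If $u\in\Gamma$ and no index is bad, then $u=z$. We conclude that
\begin{equation}\label{eq:supu}
E_0Q(\|u\|_\infty>M\eps_n)\to0 .
\end{equation}
Finally, $\log f-g_0=u-\log Z$ and $|\log Z|=|\log\int f_0e^u|\le\|u\|_\infty$. \qed

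\subsection{Proof of Theorem \ref{thm:bvm}}\label{ss:bvm}

Let $D_n=\{\|u\|_\infty\le2M\eps_n\}$, with $M$ as in \eqref{eq:supu}, and put
\[
Y=\sqrt n\,(e^g-P_n(L)).
\]
Let $\mathbb W_0$ be the centred Gaussian sequence with covariance $\int f_0\psi_\la\psi_{\la'}$. We show that the law of $Y$ under $Q$ converges to that of $\mathbb W_0$, and then normalise.

\emph{Step 1: finite-dimensional distributions.} Fix $j$ and $\psi\in V_j$. Uniformly on $D_n$,
\begin{equation}\label{eq:lan}
\ell(u-\psi/\sqrt n)-\ell(u)=-\sqrt n\ip{P_n}\psi-n\int e^g\big(e^{-\psi/\sqrt n}-1\big)=\ip Y\psi-\frac12\int f_0\psi^2+o(1).
\end{equation}
By (P4), the coordinates $(u_\la)_{|\la|\le j}$ have a density under $\nu$ that does not depend on $n$, is continuous, and is positive at the origin. This needs checking only for the block $\La_1$, whose density is
\[
y\mapsto\int\prod_{\la\in\La_1}p_\la\big(\theta_{0\la}+y_\la-\xi\ip1{\psi_\la}\big)\,d\xi .
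\]
It is clearly positive at $0$. For continuity, choose a factor with $\ip1{\psi_\la}\ne0$, take its argument as the variable of integration, and use dominated convergence.

On $D_n$ these coordinates are $O(\eps_n)$. So the shift by $\psi/\sqrt n$ changes their density by a factor $1+o(1)$. Changing variables and using \eqref{eq:lan},
\[
\int_{D_n}e^{\ip Y\psi}\,dQ=(1+o(1))\,e^{\frac12\int f_0\psi^2}\,Q(D_n-\psi/\sqrt n).
\]
The shifted set contains $\{\|u\|_\infty\le M\eps_n\}$, so its $Q$-probability tends to one in probability. Every subsequence thus has a further subsequence along which, almost surely, $Q(D_n)\to1$ and these Laplace transforms converge for all $\psi$ with rational coordinates. By convexity they then converge for all $\psi\in V_j$. Hence the law of $(Y_\la)_{|\la|\le j}$ converges weakly, in probability, to the corresponding marginal of $\mathbb W_0$.

\emph{Step 2: tightness.} We show that there is $K$ such that, for every $j\ge2$ and large $n$, on $\mathcal E_n\cap\mathcal E_{n,j}$,
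\begin{equation}\label{eq:tight}
Q\Big(D_n\cap\Big\{\sup_{|\la|\ge j}|Y_\la|/\sqrt{|\la|}>K\Big\}\Big)\lesssim2^{-j}.
\end{equation}
Let first $l=|\la|>J$. On $D_n$ we have $|\ip{e^g-f_0}{\psi_\la}|\lesssim2^{-l/2}\eps_n\le\rho$. We also have $|\ip{P_n(L)-f_0}{\psi_\la}|\lesssim\rho$, by \eqref{eq:noise} if $l\le L$ and by \eqref{eq:osc} if $l>L$. So $|Y_\la|\lesssim\sqrt{\log n}\lesssim\sqrt l$.

Now let $j\le l\le J$, and write $u=z+x\psi_\la$ with $z_\la=0$. On $D_n$, \eqref{eq:loc} gives $|x|\le2^{-l/2}$ and $\|z\|_\infty\le M'\eps_n$ for a constant $M'$. Fix such a $z$. Given $z$, the law of $x$ under $Q$ is proportional to $e^{\chi(x)}\nu_\la(dx)$, where $\chi(x)=\ell(z+x\psi_\la)$. This function is concave, with
\[
\chi'(x)=-\sqrt n\,Y_\la,\qquad-\chi''(x)=n\int e^g\psi_\la^2\asymp n\quad\text{for }|x|\le2^{-l/2}.
\]
By \eqref{eq:bern} and Lemma \ref{lem:orth} (with $M'$), $|\chi'(0)|/n\lesssim\sqrt{l/n}+b_l'=o(2^{-l/2})$, uniformly in $l\le J$. So $\chi$ has a maximiser $x^*$, with
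\[
|x^*|\lesssim\sqrt{l/n}+b_l' .
\]
On $[-2^{-l/2},2^{-l/2}]$ it follows that
\begin{equation}\label{eq:quad}
\chi(x^*)-\chi(x)\asymp n(x-x^*)^2,\qquad|Y_\la|\asymp\sqrt n\,|x-x^*| .
\end{equation}
Next, $b_l'/r_l\lesssim l^22^{-sl}/J\to0$ uniformly, and $r_l\ge n^{-1/2}/l$. Therefore $[-r_l,r_l]$ contains an interval of length $n^{-1/2}/l$, all of whose points are within $O(\sqrt{l/n})$ of $x^*$. By (P3) and \eqref{eq:quad},
\[
\int e^{\chi}\,d\nu_\la\ge e^{\chi(x^*)}\,n^{-1/2}e^{-C_5l}.
\]
In the other direction, \eqref{eq:quad} gives $c_3>0$ such that
\[
\int_{|x|\le2^{-l/2},\ |Y_\la|>K\sqrt l}e^{\chi}\,d\nu_\la\le e^{\chi(x^*)}e^{-c_3K^2l}\int e^{-c_3n(x-x^*)^2}\nu_\la(dx).
\]
The last integral is at most $n^{-1/2}e^{C_6l}$. For $l\le c\log n$ this follows from the density bound in (P3). For $l>c\log n$ it holds because $1\le n^{-1/2}e^{l/(2c)}$. The constants do not depend on $K$, $j$, $\la$ or $z$. For $K$ large we thus have $Q(D_n\cap\{|Y_\la|>K\sqrt l\})\le4^{-l}$. A union bound proves \eqref{eq:tight}.

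\emph{Step 3: conclusion.} Let $Y^{\ge j}$ be the part of $Y$ at levels $l\ge j$. By \eqref{eq:tight},
\[
\limsup_{n\to\infty}E_0\int\min\big(2,\|Y^{\ge j}\|_{\cM(w)}\big)\,dQ\lesssim\sup_{l\ge j}\frac{\sqrt l}{w_l}+2^{-j},
\]
which tends to zero as $j\to\infty$. The corresponding part of $\mathbb W_0$ also tends to zero, since $\mathbb W_0\in\cM_0(w)$ almost surely. With Step 1 and the triangle inequality, this shows that $\beta_{\cM_0(w)}(Q\circ Y^{-1},\mathcal L(\mathbb W_0))\to0$ in probability.

Since $\ip{P_n(L)}1=1$, we have $\ip Y1=\sqrt n(Z-1)$, and therefore
\[
\sqrt n\,(f-P_n(L))=Z^{-1}\big(Y-\ip Y1P_n(L)\big).
\]
The functional $\ip\cdot1$ is continuous on $\cM_0(w)$, as it involves only $\La_1$. Moreover $Z\to1$ uniformly on $D_n$, and $P_n(L)\to f_0$ in $\cM_0(w)$ in probability. The limit law is thus that of $\mathbb W_0-\ip{\mathbb W_0}1f_0$. Its covariance is $\int f_0\psi_\la\psi_{\la'}-\ip{f_0}{\psi_\la}\ip{f_0}{\psi_{\la'}}$, which is that of $\mathbb G_{P_0}$. \qed

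\subsection{Proof of Theorem \ref{thm:iff}}

\emph{(i) implies (ii).} Under (i), $\log f_0\in C^\gamma$ for all $0<\gamma<\alpha$. Choose $J$ with $a_J\asymp\rho$, so that $2^J$ equals $n^{1/(2\alpha+1)}$ up to a power of $\log n$. Take $c<\alpha$ small. Then $a_l\lesssim\tau_l$ for $l>J$. So $|\theta_\la|>C\tau_l$ implies $|\zeta_\la|^p>C'l$, where $C'\to\infty$ as $C\to\infty$. Also $A_l\sigma_l\le1/2$, and $|\zeta|\le1+|\zeta|^p$. The integral in (P2) is therefore at most
\[
e^{1/2}e^{-C'l/4}\,Ee^{3|\zeta_\la|^p/4},
\]
and (P2) holds for $C$ large. For $l\le J$,
\[
r_l/a_l\asymp2^{-(J-l)\alpha}(J/l)^{1/p-\kappa}J/l^2\lesssim1 .
\]
On the interval in (P3) we thus have $|x/\sigma_l|^p\lesssim l$. Since $|\log\sigma_l|\lesssim l$, (P3) follows. (P4) is clear. Theorems \ref{thm:sup} and \ref{thm:bvm}, together with \eqref{eq:clt}, give (ii) and the last assertions of the theorem.

\emph{(ii) implies (iii).} This follows from the tightness of $\mathbb G_{P_0}$ and the triangle inequality.

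\emph{(iii) implies (i).} Suppose (i) fails. Choose $l_1<l_2<\cdots$ with $\max_{\la\in\La_{l_i}}|\theta_{0\la}|\ge i^4a_{l_i}$. Put $y_l=i$ for $l_i\le l<l_{i+1}$, and $y_l=1$ for $l<l_1$. Then $y_{l+1}/y_l\to1$, and $w_l=y_l\sqrt l$ is admissible. We shall prove that
\begin{equation}\label{eq:goal}
\max_{\la\in\La_l}|\theta_{0\la}|\lesssim y_l^3a_l,
\end{equation}
which is a contradiction.

For large $j$ put
\[
n=n_j=\big\lceil j/(y_j^2a_j)^2\big\rceil,\qquad\eta_j=2^{j/2}y_j^3a_j\asymp2^{j/2}w_j/\sqrt n .
\]
Note that $\eta_{j+1}/\eta_j\to2^{-\alpha}$. By (iii) and Markov's inequality there is $K$ such that, for all large $j$, some sample in $\mathcal E_{n,j}$ gives posterior mass at least $1/2$ to
\[
\mathcal A_j=\{f:\|f-f_0\|_{\cM(w)}\le K/\sqrt n\}.
\]
Fix such a sample.

Let $U$ be an interval of length $\lesssim2^{-l}$. By (W1), $\sum_{\la\in\La_i}|\ip{1_U}{\psi_\la}|\lesssim\min(2^{i/2-l},2^{-i/2})$; for the second bound, note that for $i\ge2$ only wavelets whose support contains an endpoint of $U$ contribute. Parseval's identity then gives
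\begin{equation}\label{eq:mass}
\Big|\int_U(f-f_0)\Big|\lesssim2^{-l/2}w_l/\sqrt n,\qquad f\in\mathcal A_j .
\end{equation}

\emph{Step 1: the posterior has small high frequencies.} Let $l=|\la|>j$ and $t=\pm2a_l$, so that $|t|\|\psi_\la\|_\infty\le1$. Replacing $\theta_\la$ by $\theta_\la+t$ changes the log-likelihood by
\[
nt\ip{P_n}{\psi_\la}-n\log\int fe^{t\psi_\la}\ge nt\ip{P_n-f}{\psi_\la}-nt^2\int f\psi_\la^2 .
\]
For $f\in\mathcal A_j$, \eqref{eq:bern} and \eqref{eq:mass} give
\[
|\ip{P_n-f}{\psi_\la}|\lesssim\frac{w_l}{\sqrt n}+\frac{2^{l/2}l}n,\qquad\int f\psi_\la^2\lesssim1+\frac{2^{l/2}w_l}{\sqrt n}.
\]
Put $x_l=y_la_l\sqrt{n/l}$. Since $y_la_l$ is eventually decreasing, $x_l\lesssim1/y_j$. The loss in log-likelihood is at most a constant times
\[
l\big(x_l+2^{l/2}a_l+x_l^2+2^{l/2}a_lx_l\big),
\]
and this loss is below $l/2$ for all $l>j$ once $j$ is large.

If $\theta_\la>2a_l$, the shift $t=-2a_l$ multiplies the prior density by at least $\exp\{(2a_l/\sigma_l)^p\}\ge e^{2l}$, because $x\mapsto x^p$ is superadditive. By translation invariance of Lebesgue measure, the product of the likelihood ratio and the prior ratio has posterior expectation one. Hence $\Pi(\mathcal A_j\cap\{\theta_\la>2a_l\}\,|X)\le e^{-3l/2}$. The same holds for $\theta_\la<-2a_l$. The sum of these bounds over $|\la|>j$ tends to zero as $j\to\infty$.

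So for every large $j$ there is $f_j\in\mathcal A_j$ whose coefficients satisfy $|\theta_\la|\le2a_{|\la|}$ for all $|\la|>j$. By \eqref{eq:loc},
\[
\log f_j=\bar g_j+R_j,\qquad\bar g_j\in V_j,\qquad\|R_j\|_\infty\lesssim\eta_j .
\]

\emph{Step 2: comparison of successive levels.} Let $q=\bar g_{j+1}-\bar g_j\in V_{j+1}$. By \eqref{eq:loc} and (W2), the oscillation of $q$ on a dyadic interval of length $2^{-j-k}$, $k\ge2$, is $\lesssim2^{-s_0k}\|q\|_\infty$. Fix $k$, independently of $j$, so that it is at most $\|q\|_\infty/4$. On one such interval $U$, the function $q$ then has constant sign and $|q|\ge\|q\|_\infty/2$. Therefore
\[
\Big|\log\frac{\int_Uf_{j+1}}{\int_Uf_j}\Big|\ge\frac12\|q\|_\infty-\|R_j\|_\infty-\|R_{j+1}\|_\infty .
\]
By \eqref{eq:mass} and the lower bound on $f_0$, both integrals equal $(1+O(\eta_j))\int_Uf_0$. Hence $\|\bar g_{j+1}-\bar g_j\|_\infty\lesssim\eta_j$.

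As $\eta_j$ decays geometrically, $\bar g_j$ converges uniformly to a function $\bar g$, and $\|\bar g-\bar g_j\|_\infty\lesssim\eta_j$. Then $f_j\to e^{\bar g}$ uniformly. Since also $f_j\to f_0$ in $\cM(w)$, we have $\bar g=\log f_0$ almost everywhere. For $\la\in\La_{j+1}$ we conclude that
\[
|\theta_{0\la}|=|\ip{\bar g-\bar g_j}{\psi_\la}|\lesssim2^{-j/2}\eta_j\lesssim y_{j+1}^3a_{j+1}.
\]
This is \eqref{eq:goal}. \qed

\end{document}
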